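\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}

\title{Tight Bounds for Learning a Stable Matching by Trial and Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An algorithm that does not know the preferences in a two-sided market repeatedly proposes a matching, and each unstable proposal is answered with one adversarially chosen blocking pair. We determine, up to constant factors, how many proposals are needed to reach a stable matching with $n$ agents on each side. For one-to-one markets, we prove a lower bound of $\Omega(n^2\log n)$, even for randomized algorithms. This improves the previous bound of $\Omega(n^2)$ and matches the known upper bound. For many-to-many markets with responsive preferences and arbitrary quotas, we give a deterministic polynomial-time algorithm that makes at most $n^3+1$ proposals, and we prove a matching randomized lower bound of $\Omega(n^3)$. The best previous algorithm made $O(n^3\log n)$ proposals and had no known polynomial-time implementation.
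\end{abstract}

\section{Introduction}

\paragraph{Problem and Background}
A matching is \emph{stable} if no two agents would rather be with each other than keep their assignments. \citet{GS} showed how to compute such a matching from the agents' preferences. Suppose, however, that the designer of a market cannot ask for preferences. She can only announce a matching and, if it is unstable, observe one pair that blocks it. Simply satisfying the observed pair can cycle \citep{Knuth}. With randomly chosen pairs this process converges \citep{RV}, but it may take exponentially long \citep{Ackermann}.

\citet{BCZ} and, independently, \citet{EGK} showed that a designer who remembers the earlier answers can do far better. Following the latter paper, we call this setting the \emph{coarse query model}. Both papers prove that $O(n^2\log n)$ queries suffice in one-to-one markets and that $\Omega(n^2)$ are necessary. For many-to-many markets, \citet{EGK} prove an upper bound of $O(n^3\log n)$. We close the gap in both settings.

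\paragraph{One-to-one markets}
The known algorithms pay for sorting all $2n$ preference lists. This looks wasteful: $O(n^2)$ comparisons certify that a matching is stable, and the matching itself is described by $O(n\log n)$ bits. \citet{EGK} leave open whether significantly fewer queries suffice. Our main result is that they do not.

\begin{theorem}[Informal, see Theorem~\ref{thm:one}]
Finding a stable one-to-one matching in the coarse query model requires $\Omega(n^2\log n)$ queries in expectation. Hence the deterministic and the randomized query complexities are both $\Theta(n^2\log n)$.
\end{theorem}

The result is asymptotic. We make no attempt to optimize the constant, which is extremely small.

\paragraph{Many-to-many markets}
When agents have several partners, a blocking pair does not say which of those partners would be dropped. If all quotas are at most $q$, \citet{EGK} find a stable matching with $O(n^{q+2})$ queries in time $n^{O(q)}$. Their $O(n^3\log n)$-query algorithm works for all quotas, but is not known to be efficient. Their main open problem asks for polynomially many queries and polynomial time together, even for many-to-one markets. We solve it with an optimal number of queries.

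\begin{theorem}[Informal, see Theorems~\ref{thm:upper} and~\ref{thm:lower}]
For many-to-many markets with arbitrary quotas, the deterministic and the randomized query complexities are both $\Theta(n^3)$. The upper bound is attained by a deterministic polynomial-time algorithm.
\end{theorem}

We do not determine the complexity for every intermediate bound $q$ on the quotas. \citet{EGK} suggest approaching that question through an extension of the Proportional Transitivity Theorem of \citet{Yu}. Appendix~\ref{app} shows that the suggested extension fails already for $q=2$.

\subsection{Comparison with Earlier Work}
To our knowledge, the bounds of \citet{BCZ} and \citet{EGK} were the best known. For the related problem of learning a single ranking from wrongly ordered pairs, \citet{BCZ} prove a tight bound of $\Theta(n\log n)$, which \citet{AMM} extend to untruthful answers. There the learner must identify the entire ranking. Our difficulty is to force an algorithm to learn far more than its output contains. \citet{GNOR} prove an $\Omega(n^2)$ bound for communication and for Boolean queries to the preferences. We make no claim about the logarithmic gap in their model.

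Several of our tools have precedents. Markets in which the two sides have opposed preferences are a classical source of multiple stable matchings \citep{GS,Knuth}. The simulation of circuits without fan-out by stable matchings goes back to \citet{MS}; see also \citet{CFL}. Our adversary hides a path that the algorithm has to follow, in the spirit of \citet{Aldous} and \citet{HPV}. The counters in our many-to-many algorithm adapt the level technique for learning decision lists \citep[see][]{Blum}; \citet{EWLK} use levels to learn rankings of sleeping bandits.

\section{Preliminaries}

\subsection{The Stable Matching Problem}
A market has at most $n$ \emph{workers} and at most $n$ \emph{firms}. Each agent $a$ has a quota $q_a$ and a strict order over the agents on the other side whom it finds acceptable. A \emph{matching} $\mu$ is a set of worker--firm pairs that gives each agent $a$ a set $\mu(a)$ of at most $q_a$ partners. A mutually acceptable pair outside $\mu$ \emph{blocks} $\mu$ if each of its members is below quota or prefers the other member to one of its partners. A matching is \emph{stable} if no agent has an unacceptable partner and no pair blocks it.

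When all quotas are $1$, we speak of \emph{men} and \emph{women}. The market has \emph{full lists} if all pairs are mutually acceptable. We write $[k]=\{1,\dots,k\}$.

We use two classical facts. First, every market has a stable matching, and deferred acceptance finds one in polynomial time \citep{GS,Roth}. Second, all stable matchings of a one-to-one market cover the same set of agents \citep{GSo}. We call this the Rural Hospitals Theorem.

\subsection{The Interactive Learning Model}
The algorithm knows the agents and the quotas. In each round it \emph{queries} a matching, and the process ends if that matching is stable. Otherwise an adversary names a blocking pair or an agent with an unacceptable partner. The adversary's choice may depend on the history.

In our lower bounds, the preferences are drawn before the first round from a distribution that does not depend on the algorithm. The adversary does not see the algorithm's coins.

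\section{One-to-One Matchings}

\begin{theorem}\label{thm:one}
There is a constant $c>0$ such that the following holds for all large $n$. There are a distribution over markets with $n$ men, $n$ women and full lists, and an adversary, against which every randomized algorithm makes at least $c\,n^2\log n$ queries in expectation.
\end{theorem}

\subsection{High-Level Overview}
A small gadget, which we call a \emph{clock}, lets two entries of the preference lists hide a number that must be found by binary search. We want the algorithm to perform $\Omega(n^2)$ such searches, each over a range of size $n^{\Omega(1)}$. One matching can display the outcomes of only a few of them. So most searches must take place in submarkets that turn out to be irrelevant to the final answer.

An \emph{arena} holds $K$ hard submarkets on the same agents, and each submarket is selected by a pair of extra agents (Section~\ref{sec:arenas}). A \emph{switch} is a small market that makes these selections for several arenas at once (Section~\ref{sec:switch}). Its own unknown preferences cannot be learned until almost all the submarkets have been solved.

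The size of a switch is polynomial in $K$, so one switch cannot handle all the searches. However, arenas with a switch form a new hard market, which can be placed in a larger arena. Section~\ref{sec:packing} repeats this step until the market is dense. The losses in the successive steps are summable.

\subsection{Templates and Referees}
A \emph{template} is a bipartite graph of men and women in which every agent has a strict partial order on its neighbors. A \emph{completion} extends these partial orders to linear ones, and so defines a market whose acceptable pairs are the edges. Matchings of a template use only its edges. A matching is \emph{plausible} if it is stable under some completion. A template is \emph{perfect} if every completion has a stable matching that covers all agents.

\begin{lemma}\label{lem:public}
If a matching $\nu$ is not plausible, then some edge blocks it under every completion.
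\end{lemma}

\begin{proof}
For each matched agent $a$, list first the neighbors that lie above $\nu(a)$ in the partial order, then $\nu(a)$, and then the rest. Complete the orders of unmatched agents arbitrarily. Some edge blocks $\nu$ under this completion. Each of its endpoints is unmatched or prefers this edge already in the partial order.
\end{proof}

\begin{definition}[Hard template]
A \emph{referee} for a template draws a random secret, which determines a completion. It responds to each queried matching either by \emph{answering} with an edge that blocks it under this completion, or by \emph{conceding}, which ends the interaction. Given a target $T$, its \emph{shortfall} is $T-X$ if it concedes after $X<T$ answers, and is $0$ otherwise. It is a \emph{$(T,\eta)$-referee} if its expected shortfall is at most $\eta T$ against every querying strategy, including strategies that stop early. A template is \emph{$(T,\eta)$-hard} if it is perfect and has a $(T,\eta)$-referee.
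\end{definition}

Adding isolated edges on new agents to a template preserves hardness.

\subsection{Arenas}\label{sec:arenas}

\begin{definition}[Arena]
Consider a template whose agents are a \emph{core}, with equally many men and women, and $2K$ pairwise non-adjacent \emph{ports}: men $y_1,\dots,y_K$ and women $u_1,\dots,u_K$. \emph{Scenario $j$} is obtained by deleting all ports except $y_j$ and $u_j$. The template is a \emph{$(K,T,\eta)$-arena} if the following hold.
\begin{itemize}
\item[(A1)] After any set of ports is deleted, every plausible matching covers the core.
\item[(A2)] There are independent secrets $\omega_1,\dots,\omega_K$ that together determine a completion. Under this completion, each scenario $j$ has a $(T,\eta)$-referee whose responses depend only on $\omega_j$ and on the queries that it receives.
\end{itemize}
\end{definition}

We need two kinds of arena. The first is the source of the logarithm.

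\begin{lemma}\label{lem:clock}
Let $k\ge2$ be a power of two and let $d,K\ge1$. There is a $(K,d\log_2k,1/2)$-arena whose core consists of $d$ disjoint complete bipartite graphs, called \emph{clocks}, with $k$ agents per side. Only one distinguished man and one distinguished woman in each clock are adjacent to ports.
\end{lemma}

\begin{proof}
A clock has men $m_a$ and women $w_a$ for $a\in\Z_k$. The edge $(m_a,w_{a+\ell})$ has \emph{level} $\ell\in\{0,\dots,k-1\}$. Men prefer lower levels and women prefer higher ones, so each level is a stable matching of the clock. There are no other stable perfect matchings. Indeed, let $(m_a,w_{a+\ell})$ be an edge of least level in one, and assume $\ell<k-1$. Then $w_{a+\ell}$ prefers $m_{a-1}$, who must therefore also be at level $\ell$. Continuing around the cycle, all men are at level $\ell$.

In each clock, join $m_0$ to every $u_j$ and join $w_0$ to every $y_j$. The ports rank their neighbors in a fixed order. About the positions of the ports, the template specifies only that $m_0$ and $w_0$ rank them below their first choice in the clock. Every core agent is then the first choice of another core agent, which gives (A1).

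The secret $\omega_j$ is a uniform vector $t\in\{0,\dots,k-1\}^d$. In clock $c$, the man $m_0$ ranks $u_j$ in the gap just below his edge of level $t_c$, and $w_0$ ranks $y_j$ in the gap just below her edge of level $t_c$. Ports in the same gap are ordered by index. Scenario $j$ has two properties.

\emph{(i) A matching is stable for at most one $t$.} Putting each clock $c$ at level $t_c$, with both ports unmatched, is stable. By the Rural Hospitals Theorem, every stable matching covers exactly the core, so it puts each clock at a single level. That level is at most $t_c$ because $u_j$ does not block, and at least $t_c$ because $y_j$ does not block.

\emph{(ii) For a fixed matching and edge, the vectors $t$ for which the edge blocks form a set $\{t:t_c\in J\}$, where $J$ is an initial or final segment.} Here $c$ is the clock that the edge meets. Only comparisons made by its $m_0$ or $w_0$ depend on $t$, and each is monotone in $t_c$. The only edge that involves both agents is the first choice of $m_0$, so at most one such comparison matters.

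The referee keeps intervals $I_c\ni t_c$, initially the whole range, whose lengths are powers of two. Conditioned on the past, $t$ is uniform on their product. Given a query $\nu$, the referee concedes if all intervals are singletons. Otherwise there are at least two vectors $\hat t$ in which each $\hat t_c$ is a middle element of $I_c$. By (i), some edge blocks $\nu$ under one of them. Take the coordinate $c$ given by (ii).

If $I_c$ is a singleton, then the edge truly blocks, and the referee answers with it. Otherwise the edge blocks throughout one of the two halves of $I_c$, which we call the good half. The referee replaces $I_c$ by the half that contains $t_c$. It answers with the edge if this is the good half, and otherwise it processes $\nu$ again.

A concession comes after exactly $T=d\log_2k$ halvings, so the shortfall is at most the number of halvings that produce no answer. Each halving produces an answer with probability $1/2$. The expected shortfall is thus at most $T/2$.
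\end{proof}

The second kind of arena lets hard templates share their agents.

\begin{lemma}\label{lem:stack}
Let $\TT_1,\dots,\TT_K$ be edge-disjoint $(T,\eta)$-hard templates on the same agents. Then their union is the core of a $(K,T,\eta)$-arena.
\end{lemma}

\begin{proof}
Join each port to all core agents on the other side, ranked in a fixed order. The core agents keep their partial orders within each $\TT_j$, and otherwise rank their neighbors as follows:
\[
\text{men: }\ \TT_1\succ u_1\succ\TT_2\succ u_2\succ\dots\succ\TT_K\succ u_K,
\qquad
\text{women: }\ \TT_K\succ y_K\succ\dots\succ\TT_1\succ y_1 .
\]

For (A1), delete any ports, fix a completion, and let $\nu$ be stable. Let $\mu$ be a perfect stable matching of $\TT_K$, and let $X$ be the set of core men who strictly prefer $\mu$ to $\nu$. If $m\in X$, then the woman $\mu(m)$ prefers her $\nu$-partner $m'$ to $m$, because $\nu$ is stable. Her edge to $m'$ therefore lies in $\TT_K$, and the stability of $\mu$ gives $m'\in X$. The map $m\mapsto m'$ is injective, hence onto $X$, so $\nu$ covers $X$. An unmatched core man would belong to $X$, so there is none. The symmetric argument with $\TT_1$ applies to the women.

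For (A2), let $\omega_j$ be the secret of the referee of $\TT_j$. Suppose that $\nu$ is stable in scenario $j$ under some completion. A perfect stable matching of $\TT_j$ is stable there too, because every edge outside $\TT_j$ is worse for one of its endpoints. By the Rural Hospitals Theorem, $\nu$ leaves $u_j$ and $y_j$ unmatched. Since they do not block, all men are matched in $\TT_1,\dots,\TT_j$ and all women in $\TT_j,\dots,\TT_K$. Hence $\nu$ is a matching of $\TT_j$. The referee of scenario $j$ answers implausible queries using Lemma~\ref{lem:public}, and forwards plausible ones to the referee of $\TT_j$.
\end{proof}

\subsection{The Switch}\label{sec:switch}
From now on, $G\ge2^{20}$ is a power of two, and we write
\[
\Lambda=G^3,\qquad K=G^6,\qquad s=G^{122}.
\]

\begin{lemma}\label{lem:switch}
Any $\Lambda$ vertex-disjoint $(K,T,\eta)$-arenas can be extended to a $(\Lambda KT,\eta+4/G)$-hard template. Its agents are the cores and a \emph{control} of $s$ men and $s$ women, which includes all ports. Its edges are those of the arenas and all man--woman pairs in the control.
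\end{lemma}

The rest of this subsection proves the lemma.

\paragraph{Programs.}
Split the arenas into $G$ \emph{groups} of $G^2$ arenas each, numbered $\gamma=0,\dots,G-1$. A \emph{task} is an arena together with one of its scenarios. We identify the $G^8$ tasks of each group with $[G^2]\times[K]$. A \emph{program} is a subset of $[G^2]\times[K]$ that has one task for each arena. Put $V=G^{20}$, and fix programs $\tau_1,\dots,\tau_V$ such that
\begin{equation}\label{eq:disperse}
\text{every set of at most $(1-1/G)G^8$ tasks contains $\tau_v$ for at most $G^8$ indices $v$.}
\end{equation}
They exist by the usual random construction of dispersers. By the AM--GM inequality, a uniform program lies in a given such set with probability at most $(1-1/G)^{G^2}\le\e^{-G}$. So independent uniform programs violate \eqref{eq:disperse} with probability at most $2^{G^8}(V\e^{-G})^{G^8+1}<1$.

\paragraph{Wires, counters and voters.}
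We first describe the tops of the lists in the control. The remaining control edges will be placed at the bottom of both of their lists, where they do not affect the following observations.

A \emph{wire} is a man whose first choice is a designated woman, his \emph{home}. In a matching, the wire is \emph{off} if he is matched to his home, and \emph{on} otherwise.

A \emph{counter} with input wires $i_1,\dots,i_r$ has new output wires $o_1,\dots,o_r$, with homes $h_1,\dots,h_r$. After his own home, each input lists $h_1\succ\dots\succ h_r$. The list of $h_j$ is $i_1\succ\dots\succ i_r\succ o_j$. In a stable matching, the inputs that are on take $h_1,h_2,\dots$ in order, and the remaining homes keep their wires. Thus $o_j$ is on exactly when at least $j$ inputs are on. In particular, counters compute AND and OR. Each wire may be used as an input only once.

A \emph{voter} is a man whose top two choices are the homes of two new wires, labeled \emph{yes} and \emph{no}. Each of these homes ranks the voter first and her wire second. The template leaves the voter's two choices incomparable. In a stable matching, the wire whose home he prefers is on, and the other is off. A voter with a specified order provides the Boolean constants.

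Put $H=GV$ and $R=V^4$. For each $v\in[V]$, create a \emph{committee} of $2HR$ voters. Feed its yes wires into one counter and its no wires into another. Define
\[
x_v=\frac{\text{number of yes votes in committee $v$}}{R}-H\ \in[-H,H].
\]
Let $a$ be an integer with $-H\le a<H$. The outputs $(H+a)R+1,\dots,(H+a+1)R$ of the yes counter are on if $x_v\ge a+1$, and off if $x_v\le a$. The outputs $(H-a-1)R+1,\dots,(H-a)R$ of the no counter behave in the opposite way. So we have $R$ wires for the literal $[x_v>a]$ and $R$ wires for its negation. \emph{All of them are correct unless $a<x_v<a+1$.}

\paragraph{Driving the ports.}
Informally, each group scans the committees in order until it meets a vote that is too close, and it runs the program of the last committee that voted yes. For each group $\gamma$, index $v$ and task $\kappa$, define
\begin{align*}
E_{\gamma,v}&=[x_v>0]\wedge\bigwedge_{r\le v}\Bigl([x_r>G(v-r)+\gamma]\ \vee\ \neg[x_r>-G(v-r)-\gamma-1]\Bigr),\\
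Z_{\gamma,\kappa}&=\bigvee_{v:\,\kappa\in\tau_v}\Bigl(E_{\gamma,v}\wedge\bigwedge_{v'>v}\neg E_{\gamma,v'}\Bigr).
\end{align*}
Build $Z_{\gamma,\kappa}$ and $\neg Z_{\gamma,\kappa}$ as separate formulas, with all negations pushed to the literals. There are $2G^9$ formulas with at most $3V^3$ literals each. Since $6G^9V^3\le R$, every occurrence of a literal can have its own wire.

Let $y$ and $u$ be the ports of task $\kappa$ in group $\gamma$. The man $y$ serves as the output wire of $Z_{\gamma,\kappa}$, and he lists his arena neighbors after his home. The output wire of $\neg Z_{\gamma,\kappa}$ lists $u$ after his home. She ranks him first, followed by her arena neighbors. A port is \emph{open} if it is not matched to its first choice. In a stable matching, $y$ is open exactly when the first output is on, and $u$ is open exactly when the second is off.

The committees have $2HRV=2G^{121}$ voters. Together with the two counters of his committee, each voter accounts for at most five agents per side. The formulas and ports use fewer than $G^{121}$ more. Add agents until the control has exactly $s$ per side. Then add all missing control edges at the bottom of both lists, in a fixed order.

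\paragraph{The template is perfect.}
Let $\nu$ be stable under any completion. An open port prefers its arena neighbors to every control partner that it can have. So the restriction of $\nu$ to an arena, with only the open ports retained, is stable. By (A1), $\nu$ covers all cores. The two sides have equal size, and an unmatched man and woman of the control would block. Hence $\nu$ covers everyone.

\paragraph{Errors affect at most one group.}
Consider a stable matching under any completion. Put
\[
p=\min_{r\in[V]}\bigl(Gr+|x_r|\bigr),
\]
and let $\gamma\not\equiv\lfloor p\rfloor\pmod G$. For each $v$, one of two cases holds.

In the first case, $Gv+\gamma+1\le p$. Then $|x_r|\ge G(v-r)+\gamma+1$ for all $r\le v$. Each two-literal clause of $E_{\gamma,v}$ thus contains a true literal whose wires are correct. Also $|x_v|\ge1$, so the wires of $[x_v>0]$ are correct.

In the second case, $Gv+\gamma>p$. An index $r$ attaining the minimum then satisfies $r\le v$ and $|x_r|\le G(v-r)+\gamma$. Both literals of its clause are false, and their wires are correct.

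Hence every copy of $E_{\gamma,v}$ computes the condition
\begin{equation}\label{eq:reach}
x_v>0\quad\text{and}\quad Gv+\gamma+1\le p,
\end{equation}
and every copy of $\neg E_{\gamma,v}$ computes its negation. We obtain:
\begin{itemize}
\item[($*$)] If $\gamma\not\equiv\lfloor p\rfloor\pmod G$ and $v$ is the largest index satisfying \eqref{eq:reach}, then the open ports of group $\gamma$ are exactly the ports of the tasks in $\tau_v$.
\end{itemize}

\paragraph{The referee.}
The secret consists of independent secrets for all $G^9$ tasks, and of independent bits $z_1,\dots,z_V$ with $\Pr[z_v=1]=G^{-10}$. All voters of committee $v$ prefer yes if $z_v=1$, and no otherwise. The referee looks at a bit only when it \emph{exposes} it.

A task is \emph{spent} once its own referee has given $T$ answers or has conceded. A group is \emph{live} while at most $(1-1/G)G^8$ of its tasks are spent. An index $v$ becomes \emph{burnt}, permanently, when all tasks of $\tau_v$ are spent in some live group. Applying \eqref{eq:disperse} to each group at the last moment when it is live shows that at most $G^9$ indices are ever burnt.

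The referee processes a query $\nu$ as follows.
\begin{enumerate}
\item If fewer than two groups are live, concede.
\item Expose the bits of all burnt indices that are not yet exposed. If one of these bits is $1$, concede.
\item Find the least unburnt index $c$ with $z_c=1$, exposing $z_1,\dots,z_c$. If there is none, concede.
\item Refine the template by specifying the true orders of the voters in all exposed committees. If $\nu$ is not plausible for the refined template, answer with the edge given by Lemma~\ref{lem:public}.
\item Otherwise, find an unspent task whose two ports are exactly the open ports of its arena. Give the restriction of $\nu$ to that task's referee. If it answers, relay the answer. If it concedes, return to Step 1.
\end{enumerate}

We show that the task in Step 5 exists. At this step, $\nu$ is stable under a completion in which each exposed committee $r$ has $x_r=H$ or $x_r=-H$, according to $z_r$. In particular $p\ge G(c+1)$, so $c$ satisfies \eqref{eq:reach} for every $\gamma$. Choose a live group $\gamma\not\equiv\lfloor p\rfloor\pmod G$. By ($*$), its open ports are those of a program $\tau_v$ with $v\ge c$ and $x_v>0$.

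The index $c$ never decreases. So every burnt index above $c$ was exposed in Step 2, and its bit is $0$. Since $c$ itself is unburnt, $v$ is unburnt. As $\gamma$ is live, some task of $\tau_v$ is unspent in group $\gamma$, as required. A relayed edge blocks $\nu$ in the whole market, again because open ports prefer their arena neighbors to their control partners.

\paragraph{The shortfall.}
Conditioned on the past, each bit exposed in Step 2 equals $1$ with probability $G^{-10}$. So the referee concedes there with probability at most $G^9\cdot G^{-10}=1/G$. A concession in Step 3 implies $\sum_vz_v\le G^9$. This sum has mean $G^{10}$ and variance at most $G^{10}$, so by Chebyshev's inequality this event also has probability at most $1/G$.

At a concession in Step 1, at least $(G-1)(1-1/G)G^8\ge(1-2/G)\Lambda K$ tasks are spent. Each spent task has supplied $T$ answers, minus its own shortfall. So our shortfall is then at most $(2/G)\Lambda KT$ plus the sum of the shortfalls of the tasks.

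Finally, fix a task, and condition on the strategy's coins, on $z$, and on the secrets of all other tasks. By (A2), the queries that reach this task are then determined by its own earlier responses. Its expected shortfall is therefore at most $\eta T$. In total, the expected shortfall is at most $(\eta+4/G)\Lambda KT$. This proves Lemma~\ref{lem:switch}. \qed

\subsection{Building a Dense Market}\label{sec:packing}
An \emph{$(N,L,T,\eta)$-pack} is a collection of $L$ edge-disjoint $(T,\eta)$-hard templates on the same $N$ men and $N$ women. We first build a pack whose total hardness $LT$ is of order $N^2\log N$. We then reduce $L$ to a constant while almost preserving $LT/N^2$.

\begin{lemma}\label{lem:base}
Let $k=G^3$ and $D=G^{238}$. There is a $(10Dk,\ D,\ Dk^2\log_2k,\ 1/2+4/G)$-pack.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:switch} to $\Lambda$ arenas from Lemma~\ref{lem:clock}, each with $D/\Lambda$ clocks of size $k$. Since $K=k^2$, the resulting template has the stated hardness. We place $D$ edge-disjoint copies of it.

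Put $\rho=s/K$ and $g=\rho k=G^{119}$, so that $g^2=D$ and $gs=Dk$. For $c\in\Z_D$, take a block $M_c$ of $k$ men and a block $W_c$ of $k$ women. Their \emph{class} is $c\bmod\Lambda\in\{0,\dots,\Lambda-1\}$. For $\alpha\in\Z_g$, take a block $P_\alpha$ of $s$ men and a block $Q_\alpha$ of $s$ women. Split each of these into $\rho\ge\Lambda$ \emph{parts} of size $K$, indexed by $\Z_\rho$. There are $N_1=2Dk$ agents per side.

Use fixed bijections to identify $i\in\Z_D$ with $(\alpha,\beta)\in\Z_g^2$, and $\beta$ with $(j,b)\in\Z_\rho\times[k]$. Place copy $i$ as follows.
\begin{itemize}
\item The clocks lie on the pairs $(M_c,W_{c+i})$. Clocks with the same value of $c\bmod\Lambda$ form an arena. The $b$th member of each block is distinguished.
\item The control lies on $(P_\alpha,Q_{\alpha+\beta})$. The ports adjacent to women of class $\lambda$ form part $j+\lambda$ of $P_\alpha$. The ports adjacent to men of class $\lambda$ form part $j+\lambda$ of $Q_{\alpha+\beta}$.
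\end{itemize}
A clock edge determines $i$, and a control edge determines $(\alpha,\beta)$. An edge between a port and a clock determines $(j,b)$ and one of $\alpha$ and $\alpha+\beta$. So the copies are edge-disjoint.

It remains to put all copies on the same agents. Enlarge each side to $5N_1$ agents. For each copy in turn, add a perfect matching on the $r\ge4N_1$ men and $r$ women that it misses, using only pairs that no copy uses yet. Every agent lies in at most $N_1+D\le r/2$ used pairs. The graph of available pairs thus has minimum degree at least $r/2$, and Hall's theorem provides the matching.
\end{proof}

\begin{lemma}\label{lem:step}
Suppose that there is an $(N,L,T,\eta)$-pack, where $L\ge G^6$ is a power of two and $N\ge G^{120}L$. Then there is an $(N',\ L/G^3,\ G^9T,\ \eta+4/G)$-pack with $G^3N\le N'\le(G^3+1)N$.
\end{lemma}

\begin{proof}
Split the pack into $L/K$ batches of $K$ templates, and turn each batch into an arena by Lemma~\ref{lem:stack}. Take copies $M_\lambda$ and $W_\lambda$, for $\lambda\in\Z_\Lambda$, of the sets of men and women of the pack. For each batch and each $\sigma\in\Z_\Lambda$, place $\Lambda$ copies of the batch's arena with cores on the pairs $(M_\lambda,W_{\lambda+\sigma})$, and apply Lemma~\ref{lem:switch}. This gives $L'=L\Lambda/K=L/G^3$ templates of the required hardness. Their core edges are disjoint.

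Number these templates $1,\dots,L'$. Add blocks $P_a$ of $s$ men and $Q_a$ of $s$ women for $a\in\Z_{L'+1}$. Template $i$ has its control on $(P_i,Q_{2i})$. For each $a\ne i$, it also receives a perfect matching between $P_a$ and $Q_{a+i}$. An edge between two new blocks determines $i$ by the difference of their indices. An edge between a port and a core determines $i$ or $2i$, and hence $i$, because $L'+1$ is odd. So we have a pack. Finally, $N'=\Lambda N+(L'+1)s$, and $(L'+1)s\le2G^{119}L\le N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $G_0$ be the largest power of two with $20G_0^{479}\le n$. Start from the pack of Lemma~\ref{lem:base} for $G_0$. Its parameters satisfy $D^2k=G_0^{479}=\Theta(n)$ and $\log k=\Theta(\log n)$. Repeatedly apply Lemma~\ref{lem:step} to the current $(N,L,T,\eta)$-pack, with
\[
G=2^{\lfloor(\log_2L)/10^4\rfloor},
\]
for as long as this value is at least $2^{20}$. The hypotheses hold throughout: $L\ge G^6$ is a power of two, and since $N/L$ only grows,
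\[
N/L\ \ge\ G_0^3\ \ge\ D^{120/10^4}\ \ge\ G^{120}.
\]

Each value of $G$ is used at most $10^4$ times. So the sum of $1/G$ over all steps is at most $10^4\cdot2^{-19}<0.02$, and the final pack has $\eta\le1/2+4/G_0+0.08<0.6$. A step multiplies $NL$ by at most $1+G^{-3}$, so the final pack has $N\le NL\le20D^2k\le n$. A step preserves $L^3T$, and the final $L$ is bounded by an absolute constant. Hence the final pack has
\[
T=\frac{D^4k^2\log_2k}{L^3}=\Omega(n^2\log n).
\]

Take one template of this pack, and let its referee draw a completion. Add agents to reach $n$ per side, and append all missing pairs at the bottom of both lists. The adversary removes the added pairs from each query and gives the rest to the referee. Each answer also blocks the original query. After a concession, the adversary responds in any valid way. A stable query cannot be answered, so the referee has conceded by the time the algorithm succeeds. The expected number of queries is therefore at least $(1-\eta)T\ge0.4\,T$.
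\end{proof}

\section{Many-to-Many Matchings}

\subsection{An Efficient Deterministic Algorithm}
As in \citet{EGK}, our algorithm always proposes a matching that is stable for some speculative preferences. However, these preferences need not agree with all earlier answers. They are obtained by sorting lower bounds on the true ranks.

The algorithm keeps a set $E$ of pairs, initially empty. For each $\{a,b\}\in E$, it keeps integers $c_a(b)$ and $c_b(a)$. It repeats the following steps.
\begin{enumerate}
\item Form the market with the given quotas in which the acceptable pairs are those of $E$, and each agent $a$ ranks its neighbors by decreasing $c_a$, with ties broken by name. Query a stable matching $\mu$ of this market. Stop if $\mu$ is truly stable.
\item If the reported pair is not in $E$, add it to $E$ with both counters equal to $0$.
\item Otherwise, write the pair as $\{a,b\}$, where $|\mu(a)|=q_a$ and $a$ speculatively ranks all of $\mu(a)$ above $b$. Increase $c_a(b)$ by $1$.
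\end{enumerate}

\begin{theorem}\label{thm:upper}
For arbitrary quotas, this algorithm finds a stable matching in polynomial time, using at most $n^3+1$ queries.
\end{theorem}

\begin{proof}
Every pair in $E$ has been reported as blocking, so it is mutually acceptable. The response to an unstable query is therefore always a blocking pair. The agent $a$ in Step 3 exists because the pair does not block $\mu$ in the speculative market.

Let $h_a(b)$ be the number of acceptable agents whom $a$ truly ranks below $b$. We claim that $c_a(b)\le h_a(b)$ at all times. This holds when the counter is created. In Step 3, the pair truly blocks and $a$ is at quota, so $a$ truly prefers $b$ to some $b'\in\mu(a)$. Since $b'$ is speculatively above $b$, before the increase we have
\[
c_a(b)\le c_a(b')\le h_a(b')<h_a(b).
\]
This proves the claim, although the algorithm never learns who $b'$ is.

Thus Step 3 is executed at most $2n\binom n2=n^3-n^2$ times, and Step 2 at most $n^2$ times. Each round needs only sorting and one run of deferred acceptance.
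\end{proof}

\subsection{A Matching Lower Bound}
If a firm has many partners, then almost any other worker is better than one of them. Reporting such a worker reveals very little, and the following proof makes this precise by an encoding argument.

\begin{theorem}\label{thm:lower}
Let $k=\lfloor n/12\rfloor\ge1$. Consider full lists, $n$ workers with quota $n$, and $n$ firms with quota $n-k$ and independent uniformly random orders. There is an adversary against which every randomized algorithm makes at least $n(k^2-k)/2=\Omega(n^3)$ queries in expectation.
\end{theorem}

\begin{proof}
A worker is always willing to add a firm, so only the firms' orders matter. The adversary keeps a number $r_f$ for each firm $f$, initially $0$. Given a query, it takes the first firm $f$ with $r_f<k$. Let $z_1,\dots,z_n$ list the workers from worst to best for $f$, and let $B$ be the set of workers not matched to $f$.

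If $|B|>k$, then $f$ is below quota, and the adversary reports $f$ with the first worker of $B$ by name. Otherwise $|B|=k$, and the adversary \emph{tests} the first worker $w$ by name in $B\setminus\{z_1,\dots,z_{r_f}\}$. If $(w,f)$ blocks, it reports this pair. If not, the test \emph{fails}. In that case $w=z_r$ is worse than all partners of $f$, so $z_1,\dots,z_r\in B$ and $r_f<r\le k$. The adversary sets $r_f=r$ and processes the same query again. Once all $r_f$ equal $k$, it responds in any valid way. The algorithm cannot succeed before then.

Fix a firm $f$, the orders of the other firms, and the algorithm's coins. Suppose that $r_f$ reaches $k$ within $k^2$ tests of $f$, of which $j$ fail. Record the following:
\begin{itemize}
\item which of the tests fail;
\item the set of $j$ positive values taken by $r_f$;
\item for each of the other $k-j$ indices $i\le k$, the position of $z_i$ within $B$ at the failure that moves $r_f$ past $i$.
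\end{itemize}
From this record we can replay the interaction until $r_f=k$, and so recover $(z_1,\dots,z_k)$. The worker of a failed test need not be recorded, since the replay identifies her. The number of sequences $(z_1,\dots,z_k)$ that arise in this way is therefore at most
\[
\sum_{j=0}^k\binom{k^2}{j}2^kk^{k-j}\ \le\ (2k)^k\sum_{j\ge0}\frac{k^j}{j!}\ =\ (2\e k)^k .
\]
The sequence is uniform over at least $(n-k)^k\ge(11k)^k$ possibilities. So with probability at least $1/2$, reaching $r_f=k$ takes more than $k^2$ tests. At most $k$ tests fail, and each of the others answers a separate query. Summing over the firms completes the proof.
\end{proof}

\section{Conclusions}
The coarse query complexity of finding a stable matching is $\Theta(n^2\log n)$ in one-to-one markets and $\Theta(n^3)$ in many-to-many markets. In neither setting does randomization save more than a constant factor.

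The cases in between remain open. If all quotas are at most $q\le n$, then Theorem~\ref{thm:one} and $\lfloor n/q\rfloor$ disjoint copies of the market of Theorem~\ref{thm:lower} give a lower bound of $\Omega(n^2\log n+nq^2)$. Our upper bound is $O(n^3)$ even for $q=2$, and the question of \citet{EGK} whether $O(n^2q\log n)$ queries suffice is unresolved. For many-to-one markets, the answer lies between $\Omega(n^2\log n)$ and $O(n^3)$. It would also be interesting to find a natural family of one-to-one markets that requires $\Omega(n^2\log n)$ queries with a reasonable constant.

\appendix

\section{Failure of Proportional Transitivity for Larger Constraints}\label{app}
A constraint $\langle a,S\rangle$ requires a ranking to place $a$ before at least one element of $S$. Let $\CC$ be a satisfiable set of constraints with $|S|\le q$. Write $\CC^\phi$ for the set of constraints with $|S|\le q$ that hold in at least a $\phi$ fraction of the rankings satisfying $\CC$. \citet{EGK} ask whether $\CC^\phi$ is closed under implication once $\phi\ge1-\Omega(1/q)$. For $q=2$, no constant $\phi<1$ even guarantees that $\CC^\phi$ is satisfiable.

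\begin{proposition}
For $q=2$ and every $\phi<1$, there is a satisfiable set $\CC$ for which $\CC^\phi$ is unsatisfiable.
\end{proposition}

\begin{proof}
Take a complete binary tree with root $r$ and height $h\ge1$, where $1-2^{-h}>\phi$. Require each internal node to precede at least one of its children. Add $M$ further elements, and require that $e_M\succ\dots\succ e_1\succ r$.

A valid ranking of the tree in which $a$ nodes precede $r$ has $\binom{M+a}{a}$ valid extensions. As $M\to\infty$, almost all valid rankings therefore maximize $a$. The root is always followed by the nodes of some path to a leaf, and $a$ is largest when it is followed by nothing else. By symmetry, each leaf $\ell$ precedes $r$ in a fraction of the valid rankings that tends to $1-2^{-h}$.

For large $M$, the set $\CC^\phi$ thus contains $\CC$ and all constraints $\langle\ell,\{r\}\rangle$. Every element must then precede some other element, which is impossible.
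\end{proof}

\end{document}
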